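\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\br{\mathbf{r}}
\newcommand\bc{\mathbf{c}}
\newcommand\be{\mathbf{e}}
\newcommand\calD{\mathcal{D}}
\newcommand\calM{\mathcal{M}}
\newcommand\calT{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}

\title{The range of diameters of transportation polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Borgwardt, De Loera, and Finhold proved that a $p\times q$ transportation polytope has diameter at most $p+q-1$. This is one half of a conjecture, recorded by De Loera and Kim, that the diameters of these polytopes are exactly the integers $1,\ldots,p+q-1$. We show that the other half fails whenever $3\leq p\leq q$ and $q\geq4$, and that the number of missing values is unbounded. The least diameter has order $\min\{p,q/p\}$, and every integer from $\min\{p-1,2\lceil q/p\rceil\}$ to $p+q-1$ is a diameter. We determine the set of diameters exactly when $q\leq p+1$ and when $4q\geq 3p^2+2p$. The small diameters are realized by two families of degenerate polytopes, whose diameters we compute.
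\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A {\em $p\times q$ transportation polytope} consists of the nonnegative $p\times q$ matrices with prescribed positive row and column sums. Equivalently, it is a flow polytope of the complete bipartite graph $K_{p,q}$. Its {\em diameter} is the greatest distance between two vertices in its graph. Let $\calD(p,q)$ be the set of diameters of all $p\times q$ transportation polytopes, and write $[u,v]$ for the set of integers from $u$ to $v$. In their survey, De Loera and Kim~\cite[Conjecture 4.6]{DK} record the conjecture that
$$\calD(p,q)=[1,p+q-1].$$

Most earlier work concerns the upper end of this range. Polytopes of diameter at least $p+q-1$ appear in the book of Yemelichev, Kovalev, and Kravtsov~\cite{YKK}. Brightwell, van den Heuvel, and Stougie~\cite{BHS} gave a linear upper bound, and Borgwardt, De Loera, and Finhold~\cite{BDF} proved the Hirsch bound, which gives $\calD(p,q)\subseteq[1,p+q-1]$.

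At the lower end, Balinski and Russakoff~\cite{BR} showed that the Birkhoff polytope has diameter $2$ for $p=q\geq4$. For {\em partition polytopes}, in which every column sum is $1$, Borgwardt~\cite{B} bounded the diameter by the sum of the two largest row sums. Borgwardt, Dvo\v{r}\'ak, Frederickson, Nix, and Yoo~\cite{BDFNY} obtained the bound $\lceil 3K/2\rceil$, where $K$ is the largest row sum. To decide the conjecture, one needs lower bounds that hold for every choice of margins, or else families whose diameters are known exactly. We supply both. Set
\begin{align*}
\lambda(p,q)&=\min\left\{p-1,\ \max\left\{2,\left\lceil\frac{4(q-p)}{3p+4}\right\rceil\right\}\right\},\\
\mu(p,q)&=\min\left\{p-1,\ 2\lceil q/p\rceil,\ \max\{2,q-p+1\}\right\}.
\end{align*}

\noindent{\bf Theorem~\ref{thm.main}.} For $3\leq p\leq q$ and $q\geq4$,
$$[\mu(p,q),\,p+q-1]\ \subseteq\ \calD(p,q)\ \subseteq\ [\lambda(p,q),\,p+q-1].$$

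In particular, the conjecture is false for all these $p$ and $q$. For square matrices only the value $1$ is missing, while for $4q\geq3p^2+2p$ the missing values are exactly $1,\ldots,p-2$ (Corollary~\ref{cor.exact}). For intermediate $q$, our bounds determine the least diameter only up to a constant factor.

The lower bound comes from following the columns that have a single nonzero entry along a path in the graph. The constructions take more work, because a polytope with an exactly prescribed small diameter leaves no room for wasted steps. We use one row of sum $k$ to force $k$ steps. We then show that any rearrangement of the other rows can be carried out during those same $k$ steps.

Section~\ref{sec.lower} reviews the graphs of transportation polytopes and proves the lower bounds. In Section~\ref{sec.small}, we compute the diameters of the truncated matching polytopes (Theorem~\ref{thm.matching}) and of partition polytopes with one large row (Theorem~\ref{thm.partition}). Section~\ref{sec.range} treats the large diameters and completes the proof of Theorem~\ref{thm.main}.

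\section{Lower bounds on the diameter}\label{sec.lower}

\subsection{Transportation polytopes and their graphs}

\begin{defn}
Let $\br=(r_1,\ldots,r_p)$ and $\bc=(c_1,\ldots,c_q)$ be positive real vectors with the same sum $R$. The {\em transportation polytope} $\calT(\br,\bc)$ with {\em margins} $\br$ and $\bc$ is the set of nonnegative matrices with row sums $\br$ and column sums $\bc$. The {\em support} of a matrix $X$ is the spanning subgraph of $K_{p,q}$ with the edges $(i,j)$ for which $X_{ij}>0$. We call the rows and columns {\em nodes}, and reserve the word {\em vertex} for the polytope. A cell $(i,j)$ is {\em critical} if $X_{ij}>0$ for all $X\in\calT(\br,\bc)$.
\end{defn}

Since $X_{ij}\geq r_i+c_j-R$, the cell $(i,j)$ is critical whenever $r_i+c_j>R$. We rely on the following two results.

\begin{theorem}[\cite{KW}; see also {\cite[Chapter 6]{YKK}}, {\cite[Section 2]{DK}}]\label{thm.basic}
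A point of $\calT(\br,\bc)$ is a vertex if and only if its support is a forest. Two distinct vertices are adjacent if and only if the union of their supports contains exactly one cycle. In that case, their difference is supported on this cycle and alternates in sign along it. If the margins are integral, then so are the vertices.
\end{theorem}

\begin{theorem}[\cite{BDF}]\label{thm.hirsch}
A $p\times q$ transportation polytope with $\kappa$ critical cells has diameter at most $p+q-1-\kappa$.
\end{theorem}

The next lemma produces vertices with some entries prescribed.

\begin{lemma}\label{lem.extend}
Let $Z$ be a nonnegative matrix with row sums at most $\br$ and column sums at most $\bc$, and suppose each positive entry $Z_{ij}$ equals $\min\{r_i,c_j\}$. Then some vertex of $\calT(\br,\bc)$ agrees with $Z$ in all the positive entries of $Z$.
\end{lemma}
\begin{proof}
The unused row sums and the unused column sums have the same total, so some $X\in\calT(\br,\bc)$ satisfies $X\geq Z$. The inequalities $X_{ij}\leq\min\{r_i,c_j\}$ hold on the whole polytope. Hence the prescribed entries define a nonempty face, and any vertex of this face will do.
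\end{proof}

\subsection{Leaf columns}

\begin{defn}
Column $j$ is a {\em leaf of row $i$} in the vertex $X$ if $X_{ij}=c_j$.
\end{defn}

\begin{lemma}\label{lem.leaves}
If some row has $\ell$ leaves in some vertex of the $p\times q$ transportation polytope $P$, then $\diam P\geq\min\{\ell,p-1\}$.
\end{lemma}
\begin{proof}
Let $t=\min\{\ell,p-1\}$, and let $j_1,\ldots,j_t$ be distinct leaves of row $i$ in the vertex $X$. Choose distinct rows $i_1,\ldots,i_t$ other than $i$. By Lemma~\ref{lem.extend}, some vertex $Y$ is positive in the cells $(i_1,j_1),\ldots,(i_t,j_t)$. Then $t$ entries of row $i$ are smaller in $Y$ than in $X$. By Theorem~\ref{thm.basic}, a step along an edge decreases at most one entry of row $i$. So $X$ and $Y$ are at distance at least $t$.
\end{proof}

We now pair up the rows and exchange their leaves. For partition polytopes, the resulting factor $4/3$ appears in~\cite{BDFNY}. Lemma~\ref{lem.leaves} lets us make such an exchange for arbitrary margins.

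\begin{theorem}\label{thm.lower}
For $p\geq3$, every $p\times q$ transportation polytope $P$ satisfies
$$\diam P\geq\min\left\{p-1,\ \frac{4(q-p)}{3p+4}\right\}.$$
\end{theorem}
\begin{proof}
Let $P=\calT(\br,\bc)$ with $r_1\geq\cdots\geq r_p$, and suppose that $d=\diam P\leq p-2$. By Lemma~\ref{lem.extend}, any set of columns with total sum at most $r_1$ can be made leaves of row $1$. By Lemma~\ref{lem.leaves}, such a set has at most $d$ elements.

Let $h=\lfloor p/2\rfloor$, and call rows $2i-1$ and $2i$ {\em partners} for $1\leq i\leq h$. Divide a segment of length $R$ in two ways. First, divide it into intervals of lengths $c_1,\ldots,c_q$, one for each column. Second, divide it into consecutive intervals $I_1,\ldots,I_{2h},I_*$, where $I_{2i-1}$ and $I_{2i}$ both have length $r_{2i}$. The remaining interval $I_*$ has length
$$r_1-r_2+r_3-\cdots+(-1)^{p-1}r_p,$$
which lies between $0$ and $r_1$.

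For $1\leq i\leq 2h$, let $J_i$ be the set of columns whose intervals lie in $I_i$, and let $J=J_1\cup\cdots\cup J_{2h}$. The interval of a column outside $J$ either lies in $I_*$, or contains the right endpoint of some $I_i$ in its interior. Therefore
\begin{equation}\label{eqn.J}
|J|\geq q-d-p.
\end{equation}
By Lemma~\ref{lem.extend}, there is a vertex $X$ in which the columns of each $J_i$ are leaves of row $i$. There is also a vertex $Y$ in which they are leaves of the partner of row $i$.

Take a path of at most $d$ edges from $X$ to $Y$, and consider the cycles that Theorem~\ref{thm.basic} associates with its steps. Every column of $J$ lies on the cycle of at least one step. Call a column of $J$ {\em direct} if there is exactly one such step. On the cycle of that step, the two neighbours of the direct column are partners.

A cycle of length $4$ has two columns. A longer cycle has at most $p$ columns, no two of which have the same pair of neighbours, so at most $h$ of them are direct. Now count the columns on each cycle, with the direct ones counted twice. Each step contributes at most $\max\{4,p+h\}\leq 3p/2$, and each column of $J$ is counted at least twice in all. Hence $|J|\leq 3pd/4$. Together with~\eqref{eqn.J}, this gives $(3p+4)d\geq4(q-p)$.
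\end{proof}

\subsection{Diameter one}

\begin{prop}\label{prop.one}
For $p\geq3$ and $q\geq4$, every $p\times q$ transportation polytope has diameter at least $2$.
\end{prop}
\begin{proof}
Suppose that any two vertices of $\calT(\br,\bc)$ are adjacent. Let $r_{\min}$ and $c_{\min}$ be the least row and column sums, and assume $c_1=c_{\min}$. We claim that
\begin{equation}\label{eqn.dichotomy}
\min\{r_i,R-r_i\}\leq c_{\min}\qquad\hbox{and}\qquad\min\{c_j,R-c_j\}\leq r_{\min}
\end{equation}
for all $i$ and $j$.

The projection of the polytope onto its $i$-th row is
$$\Pi=\Big\{z\in\mathbb{R}^q\ \Big|\ 0\leq z_j\leq c_j,\ \sum\nolimits_j z_j=r_i\Big\}.$$
Every vertex of $\Pi$ is the image of a vertex of $\calT(\br,\bc)$. By Theorem~\ref{thm.basic}, any two vertices of $\Pi$ therefore differ in exactly two coordinates.

Suppose $c_1<r_i<R-c_1$. Then the faces $F_0$ and $F_1$ of $\Pi$ given by $z_1=0$ and $z_1=c_1$ both have dimension $q-2$. Fix a vertex $u$ of $F_1$. Every vertex of $F_0$ is one of the points $u+c_1(\be_j-\be_1)$ for $2\leq j\leq q$, where the $\be_j$ are the standard basis vectors. All of these points occur, because $F_0$ has at least $q-1$ vertices. So $u$ is determined by the average of the vertices of $F_0$, and $F_1$ has only one vertex. This is impossible for $q\geq3$. The first inequality in~\eqref{eqn.dichotomy} follows, and the second follows by transposition.

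If $R-r_i\leq c_{\min}$ for some $i$, then $r_{\min}<c_{\min}$ because $p\geq3$. Both $c_1$ and $R-c_1$ then exceed $r_{\min}$, contrary to~\eqref{eqn.dichotomy}. Hence $r_i\leq c_{\min}$ for all $i$, and likewise $c_j\leq r_{\min}$ for all $j$. So all the margins are equal, and the polytope is a dilate of the Birkhoff polytope with $p=q\geq4$. There, the identity and a product of two disjoint transpositions give nonadjacent vertices, a contradiction.
\end{proof}

\section{Transportation polytopes of small diameter}\label{sec.small}

\subsection{Truncated matching polytopes}

\begin{defn}
For integers $0\leq s<a\leq b$, the {\em truncated matching polytope} is the $(a+1)\times(b+1)$ transportation polytope
$$\calM(a,b,s)=\calT\big((b-s,\underbrace{1,\ldots,1}_a),\ (a-s,\underbrace{1,\ldots,1}_b)\big).$$
We number its rows and columns from $0$.
\end{defn}

A point of $\calM(a,b,s)$ is determined by its entries outside row $0$ and column $0$, and these entries lie between $0$ and $1$. So the vertices are exactly the integer points, and we identify them with the matchings $M$ of $K_{a,b}$ having at least $s$ edges. In the support of the vertex $M$, the unmatched columns are joined to row $0$ and the unmatched rows are joined to column $0$. The entry in the cell $(0,0)$ is $|M|-s$.

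We write $V(M)$ for the set of nodes covered by $M$, and $M(z)$ for the node matched to $z$. The multigraph union of two matchings is denoted by $M+N$, so a common edge becomes a cycle of length two. Their symmetric difference is $M\triangle N$.

\begin{lemma}\label{lem.adjacent}
Two vertices $M$ and $N$ of $\calM(a,b,s)$ are adjacent if
\begin{enumerate}
\item[(a)] $M\triangle N$ is a single cycle or a single path, or
\item[(b)] $|M|=|N|=s$ and $M\triangle N$ consists of two paths of odd length.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the union of the two supports. A node of $K_{a,b}$ that does not meet $M\triangle N$ has degree one, so it lies on no cycle. Each end of a path of $M\triangle N$ is joined to column $0$ if it is a row, and to row $0$ if it is a column.

A single cycle of $M\triangle N$ therefore gives exactly one cycle in the union, and so does a single path of even length. If $M\triangle N$ is a single path of odd length, then $|M|\neq|N|$, so the edge $(0,0)$ is present and completes exactly one cycle. In case (b) the edge $(0,0)$ is absent, and the two paths form one cycle through row $0$ and column $0$. In each case Theorem~\ref{thm.basic} applies.
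\end{proof}

\subsection{Moves and marked matchings}

To build a path between two matchings, we first decide how the set of covered nodes will change. We choose the matchings themselves afterwards.

\begin{defn}
A {\em state} is a set of $t$ rows and $t$ columns of $K_{a,b}$, where $t\geq s$ is its {\em size}. A {\em move} changes one state into another in one of the following ways. Here $x,x'$ are rows and $y,y'$ are columns, and each move comes with a set of auxiliary edges called its {\em links}.
$$
\begin{array}{llll}
\hline
\hbox{move}&\hbox{nodes added}&\hbox{nodes removed}&\hbox{links}\\
\hline
\hbox{idle}&&&\\
\hbox{row swap}&x&x'&xx'\\
\hbox{column swap}&y&y'&yy'\\
\hbox{augmentation}&x,y&&xy\\
\hbox{reduction}&&x',y'&x'y'\\
\hbox{double swap}&x,y&x',y'&xx',\ yy'\\
\hline
\end{array}
$$
A double swap is allowed only between states of size $s$. Note that the reverse of a move is a move with the same links.
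\end{defn}

\begin{defn}\label{defn.marked}
Let $M$ be a vertex of $\calM(a,b,s)$, and consider a move from $V(M)$ to a state $W$. The move is {\em exceptional for $M$} if it is a reduction with $x'y'\in M$. If it is not exceptional, add its links to $M$. The result is a union of paths whose ends are the nodes of $W$. Replace each path by an edge joining its ends, and {\em mark} this edge if the path contains a link. We denote the resulting perfect matching of $W$ by $\overline M$.
\end{defn}

Explicitly, the marked edge is $xM(x')$ for a row swap, $M(y')y$ for a column swap, $xy$ for an augmentation, and $M(y')M(x')$ for a reduction. A double swap gives the single marked edge $xy$ if $x'y'\in M$, and the two marked edges $xM(x')$ and $M(y')y$ otherwise.

\begin{defn}
Let $A$ be a perfect matching of a state $W$ with some edges marked. A perfect matching $L$ of $W$ {\em fits} $A$ if the marked edges of $A$ and the edges of $A\triangle L$ together meet at most one component of $A+L$.
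\end{defn}

\begin{lemma}\label{lem.fit}
In the setting of Definition~\ref{defn.marked}, if $L$ fits $\overline M$, then $L$ is equal or adjacent to $M$. Moreover, for every move from $V(M)$ to $W$, exceptional or not, some perfect matching of $W$ is equal or adjacent to $M$.
\end{lemma}
\begin{proof}
If the move is idle, then $M\triangle L$ is empty or is a single cycle. Otherwise, let $C$ be the cycle of $\overline M+L$ that contains the marked edges. We obtain $M\triangle L$ from $C$ by deleting the marked edges and adding the edges of $M$ that meet the removed nodes.

For a row swap, a column swap, an augmentation, or a reduction, this gives a single path. For a double swap with $x'y'\in M$, it gives a path from $x$ to $y$ together with the edge $x'y'$. For any other double swap, deleting the two marked edges leaves two paths, each of which begins and ends with an edge of $L$ and so joins a row to a column. Since $C$ is a single cycle, these paths join $x$ to $y$ and $M(y')$ to $M(x')$. The second extends to a path from $y'$ to $x'$. In every case Lemma~\ref{lem.adjacent} applies.

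For the second statement, take $M\setminus\{x'y'\}$ if the move is exceptional. Otherwise, take $\overline M$ if it has at most one marked edge. If $\overline M$ has two marked edges, exchange their columns, which gives a matching that fits $\overline M$.
\end{proof}

The next lemma adds marked edges to the argument of Balinski and Russakoff~\cite{BR} for the Birkhoff polytope.

\begin{lemma}\label{lem.common}
Let $A$ and $B$ be perfect matchings of the same state, each with some edges marked. If no component of $A+B$ contains two marked edges of $B$, then some perfect matching fits both $A$ and $B$.
\end{lemma}
\begin{proof}
Let $C_1,\ldots,C_t$ be the components of $A+B$ that contain a marked edge or an edge of $A\triangle B$. If $t\leq1$, take $L=B$. Otherwise, choose an edge $u_iv_i$ of $B$ in each $C_i$, with $u_i$ a row, taking the marked edge of $B$ if $C_i$ has one. Form $L$ from $B$ by replacing each $u_iv_i$ with $u_iv_{i+1}$, where the indices are read modulo $t$.

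Then $B\triangle L$ is a single cycle that contains all the marked edges of $B$, so $L$ fits $B$. In $A+L$, the cycles $C_1,\ldots,C_t$ have been joined into one and the other components are unchanged, so $L$ fits $A$.
\end{proof}

We can now show that two moves are enough to carry out any rearrangement of a matching.

\begin{prop}\label{prop.twomoves}
Let $M$ and $N$ be vertices of $\calM(a,b,s)$. Suppose that two moves lead from $V(M)$ to $V(N)$, and that no node is changed by both. Suppose also that the first move is not a reduction, and that it is idle only if the second is idle. Then $M$ and $N$ are at distance at most $2$.
\end{prop}
\begin{proof}
Let $W$ be the intermediate state. We may exchange the roles of two added nodes on the same side of $K_{a,b}$, or of two removed nodes on the same side. This may change $W$, but it does not change the types of the moves.

The first move is not exceptional for $M$. The reverse of the second is exceptional for $N$ only if the second move is an augmentation by $x,y$ with $xy\in N$. In that case the first move adds some node $z$, and we exchange $z$ with whichever of $x,y$ lies on its side. The nodes added by the second move then no longer form an edge of $N$. So we may assume that both $\overline M$ and $\overline N$ are defined, as marked perfect matchings of $W$. By Lemma~\ref{lem.fit}, it suffices to find a matching that fits both.

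If one of the moves is not a double swap, then one of $\overline M$ and $\overline N$ has at most one marked edge, and Lemma~\ref{lem.common} applies.

Suppose then that both moves are double swaps. For $i=1,2$, let the $i$-th move add $x_i,y_i$ and remove $x_i',y_i'$. These eight nodes are the ends of the four paths of $M\triangle N$. Let $H$ be the union of cycles obtained by adding the four links to $M+N$. The multigraph $\overline M+\overline N$ is obtained from $H$ by suppressing the nodes $x_1',y_1',x_2,y_2$. By Lemma~\ref{lem.common}, it is enough to assign the roles so that the links $x_2x_2'$ and $y_2y_2'$ lie in different components of $H$.

If some path of $M\triangle N$ joins two rows, then it has even length, so one end is added and the other is removed. Name these ends $x_2$ and $x_2'$. The link $x_2x_2'$ closes the path into a cycle that contains no other link. A path joining two columns is treated in the same way.

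Otherwise, every path has odd length, so it joins an added row to an added column, or a removed row to a removed column. Name the ends so that the four paths join
$$x_2\hbox{ to }y_1,\qquad x_2'\hbox{ to }y_1',\qquad x_1\hbox{ to }y_2,\qquad x_1'\hbox{ to }y_2'.$$
The first two paths form a cycle with the links $x_2x_2'$ and $y_1y_1'$, and this cycle avoids $y_2y_2'$.
\end{proof}

\begin{example}
In $\calM(4,4,2)$, let $M=\{(1,1),(2,2)\}$ and $N=\{(1,2),(2,1),(3,3),(4,4)\}$. Their symmetric difference has three components, and changing one at a time takes three steps. Instead, add row $3$ and column $4$ first. Both $\overline M$ and $\overline N$ then have the marked edge $(3,4)$, and Lemma~\ref{lem.common} gives $L=\{(1,4),(2,1),(3,2)\}$. Each of $M\triangle L$ and $N\triangle L$ is a single path.
\end{example}

\subsection{Diameter of the truncated matching polytope}

\begin{theorem}\label{thm.matching}
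Let $0\leq s<a\leq b$ and $k=b-s\geq2$. Then $\diam\calM(a,b,s)\leq k$, with equality if $k\leq a$.
\end{theorem}
\begin{proof}
Let $M$ and $N$ be vertices with $|M|\leq|N|$, and set $\sigma=|M|-s$ and $e=|N|-|M|$. Suppose that $V(M)\setminus V(N)$ has $\rho$ rows and $\gamma$ columns. Then $V(N)\setminus V(M)$ has $\rho+e$ rows and $\gamma+e$ columns. Since $M$ leaves at most $b-|M|=k-\sigma$ nodes uncovered on each side,
\begin{equation}\label{eqn.budget}
\max\{\rho,\gamma\}+e+\sigma\leq k.
\end{equation}

Let $\nu=\min\{\rho,\gamma\}$. We pass from $V(M)$ to $V(N)$ by a sequence of moves that changes each node at most once.
\begin{enumerate}
\item[(a)] If $\nu\leq\sigma$, make $\rho$ row swaps, then $\gamma$ column swaps, then $e$ augmentations. This takes $\max\{\rho,\gamma\}+e+\nu$ moves.
\item[(b)] If $\nu>\sigma$, make $\sigma$ reductions to reach a state of size $s$. Then make $\nu-\sigma$ double swaps, $\rho-\nu$ row swaps, $\gamma-\nu$ column swaps, and finally $\sigma+e$ augmentations. This takes $\max\{\rho,\gamma\}+e+\sigma$ moves.
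\end{enumerate}
If there are fewer than two moves, append idle moves until there are two. By~\eqref{eqn.budget} and the assumption $k\geq2$, the sequence has at most $k$ moves.

Every reduction is followed later by a double swap and by an augmentation, so the second-to-last move is not a reduction. Use Lemma~\ref{lem.fit} for all but the last two moves, and Proposition~\ref{prop.twomoves} for these two. This gives a path of at most $k$ edges from $M$ to $N$.

In a vertex given by a matching of size $s$, row $0$ has $k$ leaves. By Lemma~\ref{lem.leaves}, the diameter is at least $\min\{k,a\}$.
\end{proof}

\subsection{Partition polytopes with one large row}

Theorem~\ref{thm.matching} yields $p\times q$ polytopes of diameter $k$ only for $k>q-p$. To reach smaller values of $k$, we split the columns into layers and treat each layer as a truncated matching polytope.

\begin{theorem}\label{thm.partition}
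Let $m_1,\ldots,m_{p-1}$ be positive integers, each at most the integer $m$. Let $k\geq2m$ be an integer, let $q=k+m_1+\cdots+m_{p-1}$, and let
$$P=\calT\big((k,m_1,\ldots,m_{p-1}),\ (\underbrace{1,\ldots,1}_q)\big).$$
Then $\diam P\leq k$, with equality if $k\leq p-1$.
\end{theorem}
\begin{proof}
Number the rows from $0$. The vertices of $P$ are the assignments of columns to rows with the prescribed row sums. Row $0$ has $k$ leaves in every vertex, so $\diam P\geq\min\{k,p-1\}$ by Lemma~\ref{lem.leaves}.

Let $X$ and $Y$ be vertices. Form a bipartite multigraph on a left copy and a right copy of the rows. Each column gives an edge from its row in $X$ on the left to its row in $Y$ on the right. For $i\geq1$, add $m-m_i$ dummy edges between the two copies of row $i$. Split each copy of row $0$ into $\lfloor k/m\rfloor$ nodes of degree $m$ and at most one node of smaller degree. The maximum degree is now $m$, so by K\H{o}nig's theorem the edges have a proper colouring with $m$ colours.

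Fix a colour $\ell$, and call the columns of this colour a {\em layer}. Each copy of a row $i\geq1$ meets exactly one edge of colour $\ell$. Hence row $i$ holds either exactly one column of the layer in each of $X$ and $Y$, or none in either. Let $a_\ell$ be the number of rows of the first kind. Row $0$ holds the rest of the layer, so it holds the same number $k_\ell$ of its columns in $X$ and in $Y$. We have
$$k_\ell\geq\lfloor k/m\rfloor\geq2\qquad\hbox{and}\qquad k_1+\cdots+k_m=k.$$

If $a_\ell=0$, then $X$ and $Y$ agree on the layer. Otherwise, their restrictions to the layer are vertices of the transportation polytope with row sums $(k_\ell,1,\ldots,1)$ and $a_\ell+k_\ell$ columns of sum $1$. This polytope is $\calM(a_\ell,a_\ell+k_\ell-1,a_\ell-1)$. By Theorem~\ref{thm.matching}, the two restrictions are joined by a path of at most $k_\ell$ edges.

Follow this path while keeping all other columns fixed. The fixed columns have degree one in the union of two consecutive supports, so they lie on no cycle, and each step is an edge of $P$. Treating the layers one after another, we reach $Y$ from $X$ in at most $k_1+\cdots+k_m=k$ steps.
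\end{proof}

\section{The range of diameters}\label{sec.range}

\subsection{Large diameters}

The values from $p-1$ upward are realized by polytopes that attain the bound of Theorem~\ref{thm.hirsch}. Constructions of this kind go back to~\cite{YKK}, and we include one for completeness.

\begin{prop}\label{prop.large}
For $p\geq3$ and $q\geq4$, we have $[p-1,p+q-1]\subseteq\calD(p,q)$.
\end{prop}
\begin{proof}
Fix $0\leq\kappa\leq q$. Call two spanning trees $S$ and $T$ of $K_{p,q}$ a {\em good pair} if
\begin{enumerate}
\item[(a)] their common edges are exactly $(1,1),\ldots,(1,\kappa)$, and
\item[(b)] directing the edges of $S$ from rows to columns, and those of $T$ from columns to rows, gives a strongly connected digraph.
\end{enumerate}

We first construct a good pair. For $\kappa\geq2$, take
\begin{align*}
S&=\{(1,j)\mid 1\leq j\leq q\}\cup\{(i,1)\mid i\geq2\},\\
T&=\{(1,j)\mid j\leq\kappa\}\cup\{(i,2)\mid i\geq2\}\cup\{(2,j)\mid j>\kappa\}.
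\end{align*}
Row $1$ has an arc to every column, and column $2$ has an arc to every row. Every row has an arc to column $1$, and every column has an arc to row $1$ or row $2$. As column $1$ has an arc to row $1$, the pair is good.

For $\kappa\leq1$, we start from the following pairs in $K_{3,3}$ and $K_{3,4}$, where $ij$ stands for the edge $(i,j)$.
$$
\begin{array}{lll}
\kappa=1:\quad&S=\{11,21,22,32,13\},&T=\{11,31,12,23,33\},\\
\kappa=0:&S=\{11,21,22,32,13,24\},\quad&T=\{31,12,23,33,14,34\}.
\end{array}
$$
In both cases the edges $13,23,21,31,32,12$ form a directed cycle through the first three rows and columns. When $\kappa=0$, column $4$ has both an incoming and an outgoing arc. So these pairs are good. Add the remaining nodes one at a time, joining each to one old node in $S$ and to a different old node in $T$. The pair remains good.

A strongly connected digraph has a circulation that is positive on every arc. Hence there are nonnegative matrices $X$ and $Y$ with supports $S$ and $T$ and with the same margins. Adding a constant to the $\kappa$ common cells of both matrices increases $r_1+c_j-R$ by that constant for each $j\leq\kappa$. So we may assume that $r_1+c_j>R$ for $j\leq\kappa$.

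A matrix supported on a fixed spanning tree depends linearly on its margins, so these properties survive a small perturbation of the margins. We may therefore also assume that no nonempty proper set of rows has the same total as a set of columns. The support of every vertex is then a spanning tree, and each step along an edge exchanges one edge of the tree. Thus the distance from $X$ to $Y$ is at least $|S\setminus T|=p+q-1-\kappa$. There are at least $\kappa$ critical cells, so by Theorem~\ref{thm.hirsch} the diameter is exactly $p+q-1-\kappa$.
\end{proof}

\subsection{The main theorem}

Recall the functions $\lambda$ and $\mu$ from the Introduction.

\begin{theorem}\label{thm.main}
For $3\leq p\leq q$ and $q\geq4$,
$$[\mu(p,q),\,p+q-1]\ \subseteq\ \calD(p,q)\ \subseteq\ [\lambda(p,q),\,p+q-1].$$
\end{theorem}
\begin{proof}
The second inclusion follows from Theorems~\ref{thm.hirsch} and~\ref{thm.lower} and Proposition~\ref{prop.one}. For the first, Proposition~\ref{prop.large} leaves only the integers $k$ with $\mu(p,q)\leq k\leq p-2$. Note that these satisfy $k\geq2$.

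If $k>q-p$, then $0\leq q-1-k<p-1$. By Theorem~\ref{thm.matching}, the $p\times q$ polytope $\calM(p-1,q-1,q-1-k)$ has diameter $k$.

If $k\leq q-p$, then the definition of $\mu$ forces $k\geq2m$, where $m=\lceil q/p\rceil$. Hence $p-1\leq q-k\leq(p-1)m$, and $q-k$ is a sum of $p-1$ positive integers that are each at most $m$. Theorem~\ref{thm.partition} then gives a $p\times q$ polytope of diameter $k$.
\end{proof}

\begin{corollary}\label{cor.exact}
Let $3\leq p\leq q$ and $q\geq4$.
\begin{enumerate}
\item[(a)] If $q\leq p+1$ or $p=3$, then $\calD(p,q)=[2,p+q-1]$.
\item[(b)] If $4q\geq3p^2+2p$, then $\calD(p,q)=[p-1,p+q-1]$.
\item[(c)] In all cases,
$$\min\left\{p-1,\ \frac{4(q-p)}{3p+4}\right\}\leq\min\calD(p,q)\leq\min\{p-1,\ 2\lceil q/p\rceil\}.$$
In particular, $\min\calD(p,q)=\Theta(\min\{p,q/p\})$, with absolute constants.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (a), $\lambda(p,q)=\mu(p,q)=2$. In case (b), we have $4(q-p)\geq3p^2-2p>(p-2)(3p+4)$, so $\lambda(p,q)=p-1\geq\mu(p,q)$. Part (c) follows directly from Theorem~\ref{thm.main}.
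\end{proof}

\begin{remark}
We have not determined $\calD(p,q)$ exactly when $\lambda(p,q)<\mu(p,q)$. In these cases, the values from $\lambda(p,q)$ to $\mu(p,q)-1$ are left undecided, and we do not know whether $\calD(p,q)$ is always an interval.
\end{remark}

\appendix
\section{Some values for ten rows}

$$
\begin{array}{ccccccccc}
\hline
q&10&11&12&20&30&40&60&\geq79\\
\hline
\lambda(10,q)&2&2&2&2&3&4&6&9\\
\mu(10,q)&2&2&3&4&6&8&9&9\\
\hline
\end{array}
$$

\begin{thebibliography}{99}

\bibitem{BR} M. L. Balinski and A. Russakoff, {\em On the assignment polytope}, SIAM Rev. {\bf 16} (1974), 516--525.

\bibitem{B} S. Borgwardt, {\em On the diameter of partition polytopes and vertex-disjoint cycle cover}, Math. Program. {\bf 141} (2013), 1--20.

\bibitem{BDF} S. Borgwardt, J. A. De Loera, and E. Finhold, {\em The diameters of network-flow polytopes satisfy the Hirsch conjecture}, Math. Program. {\bf 171} (2018), 283--309.

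\bibitem{BDFNY} S. Borgwardt, Z. Dvo\v{r}\'ak, B. Frederickson, A. Nix, and Y. Yoo, {\em Improved decomposition bounds for partition polytopes and odd-covers}, preprint (2025).

\bibitem{BHS} G. Brightwell, J. van den Heuvel, and L. Stougie, {\em A linear bound on the diameter of the transportation polytope}, Combinatorica {\bf 26} (2006), 133--139.

\bibitem{DK} J. A. De Loera and E. D. Kim, {\em Combinatorics and geometry of transportation polytopes: an update}, Contemp. Math. {\bf 625} (2014), 37--76; arXiv:1307.0124.

\bibitem{KW} V. Klee and C. Witzgall, {\em Facets and vertices of transportation polytopes}, in: Mathematics of the Decision Sciences, Part I, Amer. Math. Soc., 1968, 257--282.

\bibitem{YKK} V. A. Yemelichev, M. M. Kovalev, and M. K. Kravtsov, {\em Polytopes, Graphs and Optimisation}, Cambridge University Press, 1984.

\end{thebibliography}

\end{document}
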